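\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}

\title{Positive Energy in Single-Trace $T\bar T$ Holography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a sharp positive energy theorem for the three-dimensional dilaton gravity that describes single-trace $T\bar T$ deformed CFT. Below the coupling at which the energy of the deformed vacuum turns complex, deformed global $AdS_3$ minimizes the energy among all smooth initial data with one linear dilaton end and the same charge. No symmetry or slicing condition is assumed, and back-reacting fundamental strings are allowed. Above this coupling, we construct smooth, weakly coupled data of arbitrarily negative energy. The maximal coupling is therefore exactly the point beyond which the bulk energy is unbounded from below.
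\end{abstract}

\section{Introduction}\label{sec1}

The energies of a $T\bar T$ deformed CFT on a circle depend on the coupling through a square root \cite{SZ,CNST}. Since the vacuum has negative Casimir energy, its deformed energy has a branch point at a finite positive coupling. Holography provides a setting in which one can ask what this branch point means for the theory as a whole.

In the single-trace version of the deformation \cite{GIK}, the bulk is the throat of $k$ NS5-branes that contains $p$ fundamental strings wound on a circle of radius $R$. Far from the strings it is a linear dilaton spacetime, and the dimensionless coupling is $\lambda=l_s^2/R^2$. The $SL(2,\mathbb R)$ invariant vacuum of the infrared CFT corresponds to a smooth deformation of global $AdS_3$ \cite{ADS,CFS,CGK}, whose energy above extremality is
\begin{equation}\label{Evac}
E_{\rm vac}(\lambda)=\frac{p}{\lambda R}\left(-1+\sqrt{1-k\lambda}\right).
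\end{equation}
Chakraborty, Giveon and Kutasov \cite{CGK} found that this background degenerates to the product of time and a cigar at $\lambda=1/k$, and that its real continuation to larger $\lambda$ is Euclidean. They concluded that $\lambda_c=1/k$ is a maximal coupling.

That argument follows one family of solutions. Later extensions, to states with momentum \cite{CGKP}, to a finite radial cavity \cite{ChuGK} and to the emission of long strings \cite{Vain}, also deal with stationary, rotationally invariant backgrounds or with probes in them. This leaves two questions: (a) is deformed global $AdS_3$ really the state of lowest energy for $\lambda<\lambda_c$; (b) does the theory fail at $\lambda>\lambda_c$, or does some other Lorentzian geometry take over as its ground state?

Supersymmetry does not settle these questions. The spatial circle is contractible, so fermions are antiperiodic on it. It also has finite size at infinity, so the asymptotic Killing spinors needed for Witten's argument \cite{Witten1} do not exist. In flat space, such a circle leads to bubbles of nothing \cite{Witten2} and to data of arbitrarily negative energy \cite{BH}. Horowitz \cite{Hor} showed that the latter is also true, for any radius, for the asymptotically flat F1--NS5 system.

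In this note we answer both questions in the gravity approximation, by computing the infimum of the energy over all smooth initial data with one linear dilaton end and $p$ units of string charge. We will show that
\begin{equation}\label{main}
\inf E=
\begin{cases}
E_{\rm vac}(\lambda)~, & 0<\lambda\le 1/k~,\\[2pt]
-\infty~, & \lambda>1/k~.
\end{cases}
\end{equation}
The data need not have any symmetry, their extrinsic curvature is arbitrary, and they may contain trapped regions. They may also contain any matter that obeys the dominant energy condition, as well as fundamental strings that carry part or all of the charge. The precise assumptions appear in section \ref{sec2}. The lower bound is proved in sections \ref{sec3} and \ref{sec4}, and the data of negative energy are constructed in section \ref{sec5}.

The first line of \eqref{main} is an analog of the Horowitz--Myers conjecture for the AdS soliton \cite{HM}. The closest earlier work is that of Brendle and Hung \cite{BrH}, who proved a time-symmetric version of that conjecture. We take from them the idea of integrating the Hamiltonian constraint against a function of the distance to the boundary. A limit of their two-dimensional inequality gives, in essence, the bound $E\ge -p/\lambda R$ for time-symmetric data with $\lambda\le1/k$. That bound does not see the $H$-flux, and misses the square root in \eqref{Evac}.

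Two further ingredients lead to \eqref{main}. The first is to measure the distance with a weight that depends on the dilaton and on $\lambda$. This weight plays the role of the superpotential in spinorial proofs \cite{Town}. The second is needed to remove time symmetry. Following Schoen and Yau \cite{SY} and Bray and Khuri \cite{BK}, we add $N^2dt^2$ to the spatial metric. This usually leads to a coupled system for $t$ and $N$, whose solvability has to be assumed (see e.g.\ \cite{BK,Meco}). In two spatial dimensions, we replace the Jang equation for $t$ by a uniformly elliptic one, similar to the spacetime harmonic equation of \cite{HKK}, and prove that the resulting system has a solution.

\section{Initial data and their energy}\label{sec2}

We consider type II string theory on $S^3\times T^4$, with $k$ units of flux on the sphere and a torus of volume $(2\pi l_s)^4v$. We use units in which $r_5=\sqrt k\,l_s=1$, and define
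\begin{equation}\label{defs}
b=k\lambda=\frac1{R^2}~,\qquad y=\frac{p}{kv}e^{2\Phi}~.
\end{equation}
The string frame metric $G$, the dilaton and the $B$-field are governed by
\begin{equation}\label{action}
\frac{1}{16\pi G_3}\int d^3x\,\frac{\sqrt{-G}}{y}\left(\cR_G+(\partial\log y)^2-\frac1{12}H^2+4\right),\qquad G_3=\frac1{4kp}~.
\end{equation}
The Gauss law for $B$ gives $H=2qy\,{\rm vol}_G$, where $pq$ is the string charge. In the absence of sources $q=1$. We allow a smooth distribution of strings, so that $q$ is any smooth function equal to one outside a compact set.

It is convenient to work with the Einstein frame metric $G/y^2$. Let $\Sigma$ be a spatial slice with future unit normal $n$, induced metric $g$, scalar curvature $\cR$ and extrinsic curvature $K$, and let $\Pi=n(\log y)$. The constraints are
\begin{equation}\label{constr}
\begin{aligned}
&\tfrac12\cR+{\det}_g K=\tfrac12\left(\Pi^2+|d\log y|_g^2\right)+U+\mu~,\qquad U=q^2y^4-2y^2~,\\
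&\nabla^jK_{ij}-\partial_i\tr K=\Pi\,\partial_i\log y+J_i~.
\end{aligned}
\end{equation}
Here $\mu=8\pi G_3T(n,n)$ and $J_i=8\pi G_3T(n,\partial_i)$, where $T$ is the stress tensor of the strings and of any other matter.

A unit timelike vector along $\Sigma$ is described by a one-form $u$, which we identify with a vector using $g$. We associate with it
\begin{equation}\label{gbar}
e_0=\Gamma n+u~,\qquad \Gamma=\sqrt{1+|u|_g^2}~,\qquad \bar g=g+u\otimes u~,\qquad d\bar A=\Gamma\,dA~.
\end{equation}
Our assumption on the sources is that, for all $u$,
\begin{equation}\label{dec}
\Gamma\mu+u^iJ_i\ \ge\ y^2\sqrt{|dq|_g^2+|dq\wedge u|_g^2}\ =\ y^2\,\Gamma\,|dq|_{\bar g}~.
\end{equation}
For constant $q$ this is the dominant energy condition, which holds for example for massless scalars and Maxwell fields.

Fundamental strings satisfy \eqref{dec} as well. Their Einstein frame tension times $8\pi G_3$ is $y^2/p$, and $q$ jumps by $1/p$ across each of them. Let $\tau$ be the unit tangent of the string in $\Sigma$, and $m$ the unit timelike vector on the worldsheet orthogonal to $\tau$. The left hand side of \eqref{dec} is then $y^2|dq|_g|\langle m,e_0\rangle|$, and \eqref{dec} follows from $\langle m,e_0\rangle^2\ge1+u(\tau)^2$. By the triangle inequality, the condition is preserved when sources are superposed.

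Combining the two lines of \eqref{constr}, using \eqref{dec}, and dropping the square $\frac12\Gamma(\Pi+u^i\partial_i\log y/\Gamma)^2$, we find
\begin{equation}\label{calE}
\begin{aligned}
\cE&\equiv\Gamma\left(\tfrac12\cR+{\det}_gK\right)+u^i\left(\nabla^jK_{ij}-\partial_i\tr K\right)\\
&\ge\Gamma\left(\tfrac12|d\log y|^2_{\bar g}+U+y^2|dq|_{\bar g}\right).
\end{aligned}
\end{equation}
This is the only consequence of the field equations that enters the lower bound.

We next specify the asymptotics. We take the data to be smooth, and $\Sigma$ to be connected and oriented, without boundary. We require that for small $y$ the level sets of $y$ be smooth circles $C_y$, which bound compact regions that exhaust $\Sigma$. Let $d\ell$, $\tau$ and $\kappa$ be the line element, unit tangent and geodesic curvature of $C_y$ in the metric $g$, with $\kappa>0$ for a convex boundary. Define
\begin{equation}\label{Lh}
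L=\oint_{C_y}y\,d\ell~,\qquad h_1=\frac{\kappa}{y}~,\qquad h_0=\frac{K(\tau,\tau)}{y}~.
\end{equation}
Thus $L$ is the string frame circumference. The linear dilaton cylinder has $L=2\pi R$, $h_1=2$ and $h_0=0$. We demand that, uniformly as $y\to0$,
\begin{equation}\label{falloff}
L=2\pi R+o(\sqrt y)~,\qquad h_1=2+o(1)~,\qquad h_0=o(\sqrt y)~.
\end{equation}
The mass is the usual surface term of the Hamiltonian \cite{BY,HH}, measured relative to the cylinder, whose Einstein frame lapse is $1/y$:
\begin{equation}\label{mass}
M=\frac{1}{8\pi G_3}\lim_{y\to0}\oint_{C_y}(2-h_1)\,d\ell~,\qquad E=M-kpR~.
\end{equation}
The subtracted term, $kpR=pR/l_s^2=p/\lambda R$, is the energy of $p$ wound strings.\footnote{If the limit in \eqref{mass} does not exist, our bound holds for the lower limit.}

An example that we will need is the following. Take $K=\Pi=0$, $q=1$, and the string frame data
\begin{equation}\label{ansatz}
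y^2g=\frac{d\rho^2}{Z(\rho)}+\frac{\rho^2d\varphi^2}{1+b\rho^2}~,\qquad y=\frac{y_0}{1+b\rho^2}~,\qquad\varphi\sim\varphi+2\pi~.
\end{equation}
If $Z=\rho^2+Z_\infty+o(1)$ at large $\rho$, then \eqref{falloff} holds, and
\begin{equation}\label{massZ}
h_1=\sqrt Z\,\frac{1+2b\rho^2}{\rho(1+b\rho^2)}~,\qquad M=kpR\,\frac{1-bZ_\infty}{y_0}~.
\end{equation}
The static backgrounds of \cite{CGK} have $Z=\rho^2-\rho_0^2$, $y_0=\sqrt{1+b\rho_0^2}$, and string frame lapse proportional to $\sqrt{Z/(1+b\rho^2)}$. Equation \eqref{massZ} gives $E=kpR\,(\sqrt{1+b\rho_0^2}-1)$, in agreement with the ADM energy found there. Deformed global $AdS_3$ is the case $\rho_0^2=-1$, and has the energy \eqref{Evac}.

\section{An inequality for a finite region}\label{sec3}

In this section and the next we take $0<b\le1$, and set $\gamma=\sqrt{1-b}$. We fix a compact region $\Omega$ bounded by a circle $C=C_y$, far enough out that $q=1$, $y<1$ and $h_1>|h_0|$ on $C$. Our goal is to bound the integral of $h_1$ over $C$ from above. To do that, we will relate $\cE$ to the curvature of $\bar g$, bound a weighted integral of that curvature, and choose the weight.

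We begin with $\cE$. The bundle $T\Omega\oplus\mathbb Rn$ has a Lorentzian metric and the connection
\begin{equation}
D_XY=\nabla_XY+K(X,Y)n~,\qquad D_Xn=K(X,\cdot)~.
\end{equation}
Complete $e_0$ locally to an oriented orthonormal frame $(e_0,e_1,e_2)$, and write
\begin{equation}
De_0=\beta^1e_1+\beta^2e_2~,\qquad De_1=\beta^1e_0+\omega e_2~,\qquad De_2=\beta^2e_0-\omega e_1~.
\end{equation}
A tangent vector decomposes as $X=e^a(X)e_a-u(X)e_0$, where $a=1,2$. Therefore $(e^1,e^2)$ is an orthonormal coframe for $\bar g$.

The curvature component $\langle D^2e_1,e_2\rangle=d\omega-\beta^1\wedge\beta^2$ is invariant under rotations of $(e_1,e_2)$. To evaluate it at a point, take a $g$-orthonormal basis $(\epsilon_1,\epsilon_2)$ with $u$ along $\epsilon_1$, and $e_1=\Gamma\epsilon_1+|u|_gn$, $e_2=\epsilon_2$. The Gauss and Codazzi equations read
\[
\langle D^2\epsilon_1,\epsilon_2\rangle=-\left(\tfrac12\cR+{\det}_gK\right)dA~,\qquad
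\langle D^2n,\epsilon_2\rangle=\left(\nabla_1K_{22}-\nabla_2K_{12}\right)dA~.
\]
Comparing with \eqref{calE}, we obtain
\begin{equation}\label{curv}
\cE\,dA=-d\omega+\beta^1\wedge\beta^2~.
\end{equation}
Since $D$ is torsion free, $de^1=\omega\wedge e^2-u\wedge\beta^1$ and $de^2=e^1\wedge\omega-u\wedge\beta^2$. Hence $\omega=\bar\omega+\alpha$, where $\bar\omega$ is the Levi-Civita connection of $\bar g$, with $d\bar\omega=-\frac12\bar\cR\,d\bar A$, and $\alpha$ is the globally defined one-form that satisfies
\begin{equation}\label{alpha}
\alpha\wedge e^2=u\wedge\beta^1~,\qquad e^1\wedge\alpha=u\wedge\beta^2~.
\end{equation}

We now take $u=N\,dt$, where $N>0$ and $t$ are smooth functions on $\Omega$, and define the symmetric tensor
\begin{equation}\label{Sdef}
S=N\nabla dt+dN\otimes dt+dt\otimes dN+\Gamma K~.
\end{equation}
For tangent vectors $X,Y$ one has $e^a(Y)\beta^a(X)=\langle D_Xe_0,Y\rangle=(\nabla_Xu)(Y)+\Gamma K(X,Y)$. In components relative to $e^a$, this says that $\beta^a=S_{ab}e^b-(d\log N)_a\,u$. The second term drops out of \eqref{alpha}, so
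\begin{equation}\label{alphaS}
\begin{aligned}
&\alpha_1=u_1S_{12}-u_2S_{11}~,\qquad \alpha_2=u_1S_{22}-u_2S_{12}~,\\
&\beta^1\wedge\beta^2={\det}_{\bar g}S\;d\bar A-d\log N\wedge\alpha~.
\end{aligned}
\end{equation}
Plugging this into \eqref{curv} gives a two-dimensional form of the identity of \cite{SY,BK},
\begin{equation}\label{SYid}
\cE\,dA=\left(\tfrac12\bar\cR+{\det}_{\bar g}S\right)d\bar A-\frac1N\,d(N\alpha)~.
\end{equation}

The generalized Jang equation sets the trace of $S$ with respect to $\bar g$ to zero. However, a symmetric $2\times2$ matrix has non-positive determinant if it is traceless with respect to \emph{any} positive metric. We can therefore use $g$ instead, which leads to
\begin{equation}\label{teq}
\nabla^i\left(N^2\partial_it\right)=-N\sqrt{1+N^2|dt|_g^2}\;\tr K~,\qquad t|_C=0~.
\end{equation}
We will see in section \ref{sec4} that \eqref{teq} has a unique solution for every $N$. In the basis $(\epsilon_1,\epsilon_2)$ used above, $S$ then has diagonal entries $(s,-s)$ and some off-diagonal entry $s'$. Relative to $e^a$, its components are $S_{11}=s/\Gamma^2$, $S_{12}=s'/\Gamma$ and $S_{22}=-s$, while $u_1=|u|_g/\Gamma<1$ and $u_2=0$. It follows from \eqref{alphaS} that
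\begin{equation}\label{alphabound}
|\alpha|^2_{\bar g}\le s^2+s'^2=-\Gamma^2\,{\det}_{\bar g}S~.
\end{equation}

On the boundary $u=\nu\sinh\eta$, where $\nu$ is the outward unit normal and $\eta$ is some function. In particular, $g$ and $\bar g$ induce the same line element there. We can take $e_1=\nu\cosh\eta+n\sinh\eta$ and $e_2=\tau$. Then $\bar\omega(\tau)=\bar\kappa$ is the geodesic curvature of $C$ in $\bar g$, and
\begin{equation}\label{bdry}
\bar\kappa+\alpha(\tau)=\omega(\tau)=\kappa\cosh\eta+K(\tau,\tau)\sinh\eta\ \ge\ y\sqrt{h_1^2-h_0^2}~.
\end{equation}

We turn to the weighted integral of the curvature. It is controlled by a classical result on parallel curves, due to Fiala and Hartman; see \cite{SST}, chapter 4, and \cite{BrH}, section 2, for the form we use. Let $\tilde g$ be a smooth metric on a compact, connected, oriented surface $\Omega$ with connected boundary $C$ and Euler characteristic $\chi$. Let $w$ be the distance to $C$, and $w_m$ its maximum. The length of the boundary of $\{w>r\}$ agrees almost everywhere on $(0,w_m)$ with a function $\cL(r)$, which is the sum of a non-increasing and a linear function, and tends to the length of $C$ as $r\to0$. For almost all $r$,
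\begin{equation}\label{FH}
\cL'(r)\le\int_{w>r}\tfrac12\tilde\cR\,d\tilde A-2\pi\chi=-\int_{w\le r}\tfrac12\tilde\cR\,d\tilde A-\oint_C\tilde\kappa\,d\tilde\ell~.
\end{equation}
The singular part of $d\cL$ is non-positive, so \eqref{FH} also holds as an inequality between measures.

Let $V(r)$ be positive, non-increasing, $C^1$ and piecewise $C^2$ on $[0,\infty)$, with $V(0)=1$. Multiply \eqref{FH} by $-V'(r)$ and integrate over $r$. On the left, integrate by parts, drop the non-negative term at $r=w_m$, and use the coarea formula. On the right, exchange the order of integration and use the Gauss--Bonnet theorem. This gives
\begin{equation}\label{FH2}
\int_\Omega\left(\tfrac12V(w)\tilde\cR+V''(w)\right)d\tilde A+\oint_C\left(\tilde\kappa+V'(0)\right)d\tilde\ell\le2\pi\chi\,V(w_m)~.
\end{equation}
We apply this to $\tilde g=\cW^2\bar g$, with $\cW>0$. Then $\frac12\tilde\cR\,d\tilde A=(\frac12\bar\cR-\bar\nabla^2\log\cW)\,d\bar A$ and $\tilde\kappa\,d\tilde\ell=(\bar\kappa+\partial_{\bar\nu}\log\cW)\,d\ell$. After one more integration by parts,
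\begin{equation}\label{FH3}
\begin{aligned}
&\int_\Omega\left(\tfrac12V\bar\cR+V''\cW^2+V'\langle dw,d\log\cW\rangle_{\bar g}\right)d\bar A\\
&\qquad+\oint_C\left(\bar\kappa+V'(0)\cW\right)d\ell\ \le\ 2\pi\chi\,V(w_m)~.
\end{aligned}
\end{equation}
This remains true if $\cW$ is only $C^1$. Indeed, if we approximate $\cW$ in $C^1$ by smooth functions, then $w$ converges uniformly and $dw$ converges weakly. Moreover, $V''(w)$ converges boundedly almost everywhere, because the level sets of $w$ have zero area.

It remains to choose $\cW$ and $V$. We take
\begin{equation}\label{Wdef}
\cW=y\,f(qy)~,\qquad
f(z)=\begin{cases}2-\gamma z~,&\gamma z\le1~,\\ 1/(\gamma z)~,&\gamma z\ge1~.\end{cases}
\end{equation}
The function $f$ is positive and $C^1$, and $|f'|\le1$. Next, define $F(r)$ for $r\ge0$ by
\begin{equation}\label{Fdef}
F=\sqrt{(1+\rho^2)(1+b\rho^2)}~,\qquad
\frac{dr}{d\rho}=\frac{1+b+2b\rho^2}{(1+b\rho^2)\sqrt{1+\rho^2}}~,\qquad r|_{\rho=0}=0~.
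\end{equation}
This is the Einstein frame lapse of deformed global $AdS_3$, as a function of the distance from its center in the metric $\cW^2g$. Differentiating, one finds
\begin{equation}\label{Fder}
\sigma\equiv\frac{F'}{F}=\frac{\rho}{\sqrt{1+\rho^2}}~,\qquad \frac{F''}{F}=\frac{1+2b\rho^2}{1+b+2b\rho^2}~.
\end{equation}
Thus $F(0)=1$, $F'(0)=0$, $0\le\sigma<1$, and $F$ grows exponentially at large $r$. Finally, we introduce a cutoff $l_*>0$, to be removed later, and set
\begin{equation}\label{Vdef}
l=\min(w_m,l_*)~,\qquad V(w)=\frac{F\big(\max(l-w,0)\big)}{F(l)}~.
\end{equation}

The reason for these choices is the sign of the combination
\begin{equation}\label{Pdef}
\cP=\frac{V''}{V}\cW^2+\frac{V'}{V}\langle dw,d\log\cW\rangle_{\bar g}+\tfrac12|d\log y|^2_{\bar g}+U+y^2|dq|_{\bar g}~.
\end{equation}
Almost everywhere $|dw|_{\bar g}=\cW$, so for $w<l$ the second term is at least $-\sigma|d\cW|_{\bar g}$. With $z=qy$ we have $d\cW=y\,(zf)'\,d\log y+y^2f'dq$. The part proportional to $dq$ is compensated by the last term of \eqref{Pdef}, since $\sigma|f'|\le1$. Completing the square in $|d\log y|_{\bar g}$, we get
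\begin{equation}\label{Qdef}
\cP\ge\tfrac12y^2Q~,\qquad Q=\frac{2F''}{F}f^2-\sigma^2\left[(zf)'\right]^2+2z^2-4~,
\end{equation}
with $F$ evaluated at $r=l-w$. For $\gamma z\le1$, equation \eqref{Fder} and $\gamma^2=1-b$ give
\begin{equation}\label{square}
Q=2bz^2-\frac{2b(2-\gamma z)^2}{1+b+2b\rho^2}+\frac{4(1-\gamma z)^2}{1+\rho^2}
=\frac{4\left[\gamma-(1+b\rho^2)z\right]^2}{(1+\rho^2)(1+b+2b\rho^2)}~.
\end{equation}
Note that the square vanishes precisely on the dilaton profile of deformed global $AdS_3$. For $\gamma z\ge1$ we have $(zf)'=0$ and $F''/F\ge1/(1+b)\ge\gamma^2$, so $Q\ge2z^{-2}+2z^2-4\ge0$. We conclude that $\cP\ge0$ for $w<l$. For $w>l$ the function $V$ is constant, and $\cP\ge-2y^2$.

We can now put the pieces together. Multiply \eqref{SYid} by $V$ and integrate over $\Omega$. The last term gives $-\oint_C\alpha+\int_\Omega V\,d\log(V/N)\wedge\alpha$, and by \eqref{alphabound},
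\[
{\det}_{\bar g}S+|d\log(V/N)|_{\bar g}\,|\alpha|_{\bar g}\le\tfrac14\Gamma^2|d\log(V/N)|^2_{\bar g}~.
\]
Using \eqref{calE} for $\cE$, \eqref{FH3} for $\bar\cR$, \eqref{bdry} for the boundary term, and the above bounds on $\cP$, we arrive at
\begin{equation}\label{master}
\begin{aligned}
\oint_C\sqrt{h_1^2-h_0^2}\;y\,d\ell\ \le\ &\frac{2\pi\chi}{F(l)}+\sigma(l)\,(2-\gamma y)L\\
&+\frac14\int_\Omega V\Gamma^2\left|d\log\frac VN\right|^2_{\bar g}d\bar A+\frac{2}{F(l)}\int_{w>l}y^2\,d\bar A~.
\end{aligned}
\end{equation}
On the first line, $y$ is evaluated on $C$. This inequality holds for every smooth $N>0$.

\section{The ground state for $\lambda\le1/k$}\label{sec4}

To turn \eqref{master} into a bound on the energy, we have to remove its second line. A choice of $N$ determines $t$ through \eqref{teq}, and then $\bar g$, $w$ and $V=V[N]$. We will show that the equation $V[N]=N$ has a solution, which eliminates the first integral. We will then show that the second one goes to zero as $l_*\to\infty$. Throughout, $\Omega$ and the data on it are fixed.

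Consider the set $\mathcal N$ of Lipschitz functions on $\Omega$ that satisfy
\begin{equation}\label{Nset}
\frac1{F(l_*)}\le N\le1~,\qquad |dN|_g\le\Lambda~,
\end{equation}
where $\Lambda$ is a large constant. This set is convex, and compact in the uniform norm. Since $\Gamma=1+N^2|dt|_g^2/(1+\Gamma)$, any solution of \eqref{teq} solves a linear equation
\begin{equation}\label{lin}
\nabla^i(N^2\partial_it)+B^i\partial_it=-N\,\tr K~,\qquad |B|_g\le\sup|\tr K|~.
\end{equation}
This equation is uniformly elliptic and has no term proportional to $t$. The maximum principle and the global De Giorgi--Nash estimate (\cite{GT}, chapter 8) bound $t$ in a H\"older space $C^\delta(\Omega)$. The bound and the exponent $\delta\in(0,1)$ depend on $l_*$, but not on $\Lambda$, because these estimates do not involve derivatives of the coefficients.

Since $N$ is Lipschitz, the $L^p$ estimates (\cite{GT}, chapter 9) also bound $t$ in the Sobolev space $W^{2,4}$, with a constant that does depend on $\Lambda$. This space embeds compactly in $C^1$. The same bounds hold if $\tr K$ is multiplied by a number in $[0,1]$, so the Leray--Schauder theorem gives a solution of \eqref{teq}. The difference of two solutions obeys a homogeneous equation of the form \eqref{lin}, so the solution is unique. It is smooth if $N$ is. Uniqueness and compactness imply that the map $N\mapsto t$ is continuous from $\mathcal N$ to $C^1$. Consequently $\bar g$, $w$, $l$ and $V[N]$ depend continuously on $N$ in the uniform norm.

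The key point is that $dt$ grows more slowly than $\Lambda$. On a ball of radius $1/\Lambda$, or a half-ball at the boundary, $t$ varies by $O(\Lambda^{-\delta})$. Rescale this ball to unit size. The leading coefficient in \eqref{lin} then has a bounded Lipschitz norm, the first order coefficient is bounded, and the source is $O(\Lambda^{-2})$. The local $W^{2,4}$ estimate bounds the rescaled gradient by $O(\Lambda^{-\delta})$. Undoing the rescaling, we find $\Gamma\le c_*\Lambda^{1-\delta}$, with $c_*$ independent of $\Lambda$. Since $|V'|\le1$,
\begin{equation}
|dV|_g\le|dw|_g\le\Gamma\,\cW\le c_*\Lambda^{1-\delta}\sup\cW~.
\end{equation}
For large $\Lambda$ the right hand side is smaller than $\Lambda$. Also, $1/F(l_*)\le V\le1$ by \eqref{Vdef}. Thus $N\mapsto V[N]$ is a continuous map of $\mathcal N$ to itself, and by Schauder's theorem it has a fixed point.

We next bound the area of $\bar g$ at the fixed point. Below, $c$ denotes constants that are independent of both $\Lambda$ and $l_*$. Take a point $x$ with $w(x)\le l$, and a shortest path from $x$ to $C$ in the metric $\cW^2\bar g$. Along this path $\cW N|dt|\le d\tilde\ell$. Moreover $N\ge N(x)$ on it, because $N=V$ is a non-increasing function of $w$. Integrating from $C$, where $t=0$, gives $N(x)|t(x)|\le l/\inf\cW$.

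In the remaining region, $w>l$, the function $N$ is constant, and $T=Nt$ satisfies
\begin{equation}
\nabla^2T=-\sqrt{1+|dT|_g^2}\;\tr K~.
\end{equation}
Let $T_1$ be the solution of this equation on all of $\Omega$ that vanishes on $C$; it is the solution of \eqref{teq} for $N=1$. By the maximum principle, $|T-T_1|$ is bounded in $\{w>l\}$ by its values at $w=l$, which we have just estimated. Therefore $N|t|\le c(1+l)$ everywhere in $\Omega$. Multiplying \eqref{teq} by $t$ and integrating by parts, we get
\begin{equation}
\int_\Omega(\Gamma^2-1)\,dA=\int_\Omega Nt\,\Gamma\,\tr K\,dA\le c(1+l)\int_\Omega\Gamma\,dA~.
\end{equation}
Together with the Cauchy--Schwarz inequality, this implies
\begin{equation}\label{area}
\int_\Omega d\bar A=\int_\Omega\Gamma\,dA\le c(1+l)~.
\end{equation}

The fixed point is only Lipschitz, whereas \eqref{master} was derived for smooth $N$. Choose smooth $N_j$, with uniformly bounded gradients, that converge to $N$ uniformly and in $W^{1,2}$. As above, $t_j\to t$ in $C^1$, so $\bar g_j$, $w_j$, $l_j$ and $V_j=V[N_j]$ converge uniformly. The gradients $dw_j$ converge weakly in $L^2$. Their norms converge as well, since $|dw_j|_{\bar g_j}=\cW=|dw|_{\bar g}$ almost everywhere, so the convergence is strong. Hence $dV_j\to dV=dN$ in $L^2$. Since $\Gamma_j$ stays bounded, the first integral on the second line of \eqref{master} tends to zero.

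As for the last term, if $w_m<l_*$ its domain of integration is empty for large $j$. Otherwise $l=l_*$, and we can use \eqref{area}. In either case,
\begin{equation}\label{master2}
\oint_C\sqrt{h_1^2-h_0^2}\;y\,d\ell\le\sup_{r\ge0}\left[\frac{2\pi\chi}{F(r)}+\sigma(r)(2-\gamma y)L\right]+\frac{c(1+l_*)}{F(l_*)}~.
\end{equation}
The last term vanishes as $l_*\to\infty$, because $F$ grows exponentially.

To bound the supremum, note that $\chi\le1$, and that for $b\le1$
\begin{equation}\label{Fbound}
F\ge\sqrt b\,(1+\rho^2)=\frac{1}{R(1-\sigma^2)}~.
\end{equation}
Set $a=2\pi R/L$. The square bracket in \eqref{master2} is then at most $L\left[a(1-\sigma^2)+\sigma(2-\gamma y)\right]$. Maximizing over $\sigma$, we obtain a bound that involves only the data on $C$,
\begin{equation}\label{quasi}
\frac1L\oint_C\sqrt{h_1^2-h_0^2}\;y\,d\ell\ \le\ 2-\gamma y+\frac1a\left(a-1+\frac{\gamma y}2\right)^2.
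\end{equation}
It can be viewed as a lower bound on a quasi-local energy of the type considered in \cite{LY}.

We now send $C$ to infinity. By \eqref{falloff}, the last term in \eqref{quasi} is $o(y)$, and so is $h_1-\sqrt{h_1^2-h_0^2}$. Dividing by $y$, we find
\begin{equation}
\oint_{C_y}(2-h_1)\,d\ell\ge2\pi R\gamma+o(1)~.
\end{equation}
According to \eqref{mass}, this means that $M\ge kpR\gamma$, or
\begin{equation}\label{bound}
E\ \ge\ \frac{p}{\lambda R}\left(-1+\sqrt{1-k\lambda}\right)=E_{\rm vac}(\lambda)~.
\end{equation}
For $\lambda<1/k$, deformed global $AdS_3$ saturates \eqref{bound}. At $\lambda=1/k$ we will see in the next section that the bound can be approached arbitrarily closely. This establishes the first line of \eqref{main}.

In the boundary theory, \eqref{bound} is the deformed version of the unitarity bound $RE\ge-c/12$, with central charge $c=6kp$, to which it reduces as $\lambda\to0$. It is the bound one would get from a symmetric product of $p$ deformed unitary CFT's of central charge $6k$. The boundary theory is not such a product \cite{CGK}, and the derivation above did not assume any form for its spectrum. Since $q$ was arbitrary in the interior, we also learn that the energy cannot be lowered below $E_{\rm vac}$ by converting flux into long strings, even if their number is of order $p$ and their back-reaction is large.

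\section{Beyond the maximal coupling}\label{sec5}

The argument above used $b\le1$, both to define $\gamma$ and in \eqref{Fbound}. To see that this restriction is necessary, we look for explicit data at general $b>0$. As in the construction of Kaluza--Klein bubbles in \cite{BH,Hor}, we prescribe the size of the circle, and solve the constraint for the radial part of the metric.

Consider the time-symmetric data \eqref{ansatz}, with no sources, and leave the dilaton at the center, $y_0$, free. The momentum constraint is trivially satisfied. Let $\varrho=\rho/\sqrt{1+b\rho^2}$ be the radius of the circle, and denote by a dot the derivative $\sqrt Z\,\partial_\rho$. The first line of \eqref{constr} becomes
\begin{equation}\label{radial}
2\dot h_1+h_1^2+\left(\dot\varrho/\varrho\right)^2=4-2y^2~.
\end{equation}
In terms of $\zeta=1/(1+b\rho^2)$, we have
\[
y=y_0\zeta~,\qquad h_1=\frac{\sqrt Z}{\rho}(2-\zeta)~,\qquad\frac{\dot\varrho}{\varrho}=\frac{\sqrt Z}{\rho}\,\zeta~,\qquad\dot\zeta=-\frac{2\sqrt Z}{\rho}\,\zeta(1-\zeta)~,
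\]
and \eqref{radial} reduces to
\begin{equation}
\frac{d}{d\zeta}\big[b(2-\zeta)Z\big]=y_0^2-\frac2{\zeta^2}~.
\end{equation}
The absence of a conical singularity requires $Z=1$ at $\zeta=1$. Therefore $b(2-\zeta)Z=b+(1-\zeta)(2/\zeta-y_0^2)$, which is positive for $0<y_0\le\sqrt2$. Equivalently,
\begin{equation}\label{Zsol}
Z=1+\rho^2+\frac{(1-b-y_0^2)\,\rho^2}{1+2b\rho^2}~.
\end{equation}

Equations \eqref{ansatz} and \eqref{Zsol} thus give real, smooth, complete data on $\mathbb R^2$, with the same $p$ and $R$, for every $\lambda>0$ and $0<y_0\le\sqrt2$. Their energy follows from \eqref{massZ}, with $Z_\infty=1+(1-b-y_0^2)/2b$:
\begin{equation}\label{Ey}
E(y_0)=\frac{p}{\lambda R}\left(-1+\frac{y_0}{2}+\frac{1-k\lambda}{2y_0}\right).
\end{equation}

For $\lambda<1/k$, the minimum of \eqref{Ey} is at $y_0=\sqrt{1-k\lambda}$. There $Z=1+\rho^2$, and we recover deformed global $AdS_3$. For $\lambda=1/k$, the energy decreases to $-p/\lambda R=E_{\rm vac}(1/k)$ as $y_0\to0$. In that limit the metric approaches the cigar, $d\phi^2+\tanh^2\phi\,d\varphi^2$ with $\rho=\sinh\phi$, which is the limiting geometry found in \cite{CGK}. For $\lambda>1/k$, the last term in \eqref{Ey} is negative, and $E\to-\infty$ as $y_0\to0$. This completes the proof of \eqref{main}.

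The limit $y_0\to0$ does not take us out of the regime of validity of \eqref{action}. The string frame metric and the gradient of the dilaton have smooth limits, with curvature of order $1/R^2$, while $H$ and the string coupling go to zero uniformly. The data are therefore reliable for $l_s\ll R<\sqrt k\,l_s$. At large $k$, this includes a wide range of couplings above $\lambda_c$.

Equation \eqref{Ey} also explains the complex quantities encountered in \cite{CGK}. The energy is a real function of a real parameter for all $\lambda$, but its critical points, $y_0^2=1-k\lambda$, move to the imaginary axis when $\lambda$ exceeds $1/k$. The complex dilaton and the complex energy \eqref{Evac} are the location of such a critical point and the value of \eqref{Ey} there. On the real axis, the minimum is replaced by a runaway to weak coupling.

This runaway requires a contractible circle. It is absent in the Ramond sector, since the periodic spin structure does not extend over the disk. It is also absent if $\Sigma$ has a handle. In that case $\chi<0$, so the first term in the square bracket in \eqref{master2} can be dropped and \eqref{Fbound} is not needed. The number $b\in(0,1]$ in \eqref{Wdef}, \eqref{Fdef} can then be chosen independently of $R$, and taking it to zero gives $E\ge0$ for every $\lambda>0$.

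Finally, we comment on the scope of \eqref{main}. It is a statement about the classical theory \eqref{action}, with sources that satisfy \eqref{dec}. It does not include $\alpha'$ or string loop corrections, or modes that violate \eqref{dec}, as Kaluza--Klein modes on $S^3$ may do. We have also not shown that deformed global $AdS_3$ is the only minimizer. Within this setting, $\lambda_c=1/k$ is maximal in a sense that does not refer to a particular solution: the energy in the Neveu--Schwarz sector is bounded from below if and only if $\lambda\le\lambda_c$.

\end{document}
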